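# A short proof that flag normal complexes have non-revisiting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito and Benedetti proved that any two facets of a flag normal simplicial complex are joined by a non-revisiting path, so that these complexes satisfy the Hirsch bound. We deduce their theorem from one short lemma, proved by induction on the number of vertices outside a target set. The proof uses no geometry, no distances, no special class of paths and no outside result. The same induction extends the theorem to Helly families in graphs.

## 1. The theorem and its known proofs

All complexes are finite, simplicial and pure of some dimension $d\ge 0$, so every facet has $d+1$ vertices.

A *path* is a sequence of facets, each obtained from the previous one by *dropping* one vertex and adding another. It is *non-revisiting* if no dropped vertex ever comes back. Equivalently, for each vertex, the facets of the path that contain it are consecutive.

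A complex is *flag* if every set of pairwise adjacent vertices is a face. It is *normal* if, for every face $\sigma$ including $\sigma=\varnothing$, any two facets containing $\sigma$ are joined by a path of facets containing $\sigma$.

**Theorem 1** (Adiprasito–Benedetti [1, Theorem 1.4]). *In a flag normal $d$-complex with $n$ vertices, any two facets are joined by a non-revisiting path. Hence the dual graph has diameter at most $n-(d+1)$.*

**Previous proofs.** Adiprasito and Benedetti gave two proofs. The first rests on Gromov's CAT(1) criterion for flag complexes and on a local-to-global theorem for convexity. The second is elementary and has three stages.

1. A path called a *combinatorial segment* is constructed by a double recursion, on the dimension and on distance in the 1-skeleton. Its facets are assigned to vertices ("pearls") of a shortest vertex path.
2. An induction over this construction shows that a vertex of the current facet stays on the path until any later pearl adjacent to it is reached [1, Lemma 3.1].
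3. A further induction, which compares the pearls of two facets, shows that the path is non-revisiting.

Santos [4, §4.3] gave an exposition of this argument. Labbé, Manneville and Santos [3] recast it in terms of *monotone conservative paths*, which are defined through ordered facets and lexicographically decreasing vectors of distances. The recent work of Benedetti and Menara [2] relies on that version. These are the simplest proofs I know of. Each first defines particular paths and then analyses their internal structure.

**What is new.** We replace the three stages by an existence statement, Lemma 2, which serves as its own induction hypothesis:

> One can reach some vertex $s$ of any target set $S$, without revisiting, and without dropping a vertex of $S$ or a neighbour of $s$.

The induction enlarges the target: first reach the neighbourhood of $S$, then finish inside one link. All we need to know about either piece is where it ends and which vertices it drops. So the definition of segments, the distances, the pearls, the orderings and the separate inductions of stages 2 and 3 all disappear.

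The idea of moving towards a set of vertices inside a link comes from [1], as does the final descent into the link of a vertex of the target facet. The condition on the neighbours of $s$ is a counterpart of [1, Lemma 3.1], and unrolling our induction gives essentially the paths of [1]. The gain is that these paths never have to be described or analysed.

Section 2 is the complete proof. Section 3, which is not needed for Theorem 1, gives a generalization.

## 2. The proof

Let $N[v]$ consist of the vertex $v$ and its neighbours, and let $N[S]=\bigcup_{v\in S}N[v]$. The *link* $\operatorname{lk}u$ of a vertex $u$ is the complex with facets $F\setminus u$, where $F$ runs over the facets containing $u$. Adding $u$ to every facet of a path $Q$ in $\operatorname{lk}u$ gives a path $u*Q$ in the original complex.

We use three immediate facts about a flag normal complex $C$ of dimension $d\ge1$.

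**(a)** *The 1-skeleton of $C$ is connected.* Indeed, any two facets are joined by a path, and consecutive facets share a vertex.

**(b)** *The link of a vertex $u$ is a flag normal $(d-1)$-complex, and two of its vertices are adjacent in it exactly when they are adjacent in $C$.* Indeed, as $C$ is flag, the faces of $\operatorname{lk}u$ are the sets of pairwise adjacent neighbours of $u$. Normality of $\operatorname{lk}u$ at $\sigma$ is normality of $C$ at $\sigma\cup\{u\}$.

**(c)** *Let $P$ be a non-revisiting path that ends at a facet $F\ni u$ and drops no vertex of $N[u]$. Let $Q$ be a non-revisiting path in $\operatorname{lk}u$ that starts at $F\setminus u$. Then $P$ followed by $u*Q$ is non-revisiting.* Indeed, $u*Q$ uses only vertices of $N[u]$, and $P$ has dropped none of them.

**Lemma 2.** *Let $X$ be a facet of a flag normal complex $C$, and let $S$ be a nonempty set of vertices. Then, for some $s\in S$, there is a non-revisiting path from $X$ to a facet containing $s$ that drops no vertex of $S\cup N[s]$.*

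*Proof.* We use induction on the number of vertices outside $S$, for all complexes at once. If $X$ meets $S$, stay at $X$. If not, and $\dim C=0$, step to any vertex of $S$.

In the remaining case, $N[S]$ is strictly larger than $S$, by (a). Induction, applied to the target $N[S]$, gives a vertex $u\in N[S]$ and a non-revisiting path $P$ from $X$ to a facet $F\ni u$ such that

$$P\text{ drops no vertex of }N[S]\cup N[u].$$

If $u\in S$, we are done. Otherwise $\operatorname{lk}u$ contains a vertex of $S$. It also has fewer vertices outside $S$ than $C$ has, because it omits $u$. Apply induction in $\operatorname{lk}u$, with its vertices in $S$ as the target. By (b), this gives a vertex $s\in S$ and a non-revisiting path $Q$ in $\operatorname{lk}u$, from $F\setminus u$ to a facet containing $s$, such that

$$Q\text{ drops no vertex of }S\cup N[s].$$

By (c), $P$ followed by $u*Q$ is non-revisiting. Since $S\cup N[s]\subseteq N[S]$, neither part drops a vertex of $S\cup N[s]$. ∎

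*Proof of Theorem 1.* Let $X$ and $Y$ be facets. We use induction on $d$. If $d=0$, at most one step is needed. If $d\ge1$, Lemma 2 with $S=Y$ gives a vertex $y\in Y$ and a non-revisiting path $P$, from $X$ to a facet $F\ni y$, that drops no vertex of $N[y]$. By (b) and induction, there is a non-revisiting path $Q$ from $F\setminus y$ to $Y\setminus y$ in $\operatorname{lk}y$. By (c), $P$ followed by $y*Q$ is a non-revisiting path from $X$ to $Y$.

This path starts with $d+1$ vertices, and each step adds a vertex not seen before. So it has at most $n-(d+1)$ steps. ∎

## 3. A generalization

The induction in Lemma 2 is not on the dimension, and it works in a setting with no dimension at all. I have not found the following statement in the literature.

**Theorem 3.** *Let $G$ be a finite connected graph, and let $(A_i)_{i\in I}$ be a finite family of nonempty sets of nodes. Suppose that, whenever one or more of these sets intersect pairwise, their common intersection is nonempty and induces a connected subgraph. Then any two nodes $x,y$ are joined by a walk that never re-enters a set $A_i$ it has left.*

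Theorem 1 is the case where $G$ is the dual graph and $A_v$ is the set of facets containing $v$.

*Proof.* Call such walks non-revisiting, and say that a walk *drops* $i$ when it steps out of $A_i$. Put $N[i]=\{j: A_i\cap A_j\neq\varnothing\}$ and $N[S]=\bigcup_{i\in S}N[i]$. We prove the analogue of Lemma 2.

*Claim. For every node $x$ and every nonempty $S\subseteq I$, there are $s\in S$ and a non-revisiting walk from $x$ to a node of $A_s$ that drops no index in $S\cup N[s]$.*

Adding a one-node set to the family preserves the hypothesis. So the theorem follows from the claim by adding $\{y\}$ and letting $S$ consist of its index.

Let $U=\bigcup_{s\in S}A_s$. We prove the claim by induction on $|I\setminus S|+|V(G)\setminus U|$. If $x\in U$, stay at $x$. Now let $x\notin U$.

Suppose first that $N[S]\ne S$. Induction gives $u\in N[S]$ and a non-revisiting walk $P$ from $x$ to $A_u$ that drops nothing in $N[S]\cup N[u]$. If $u\in S$, we are done. Otherwise consider the graph $G[A_u]$ with the sets $A_j\cap A_u$, for $j\in N[u]\setminus\{u\}$. They satisfy the hypothesis, and two of them meet exactly when the original sets do. The target $S\cap N[u]$ is nonempty, and the induction parameter is smaller because $u$ is omitted. So there is a non-revisiting walk $Q$ inside $A_u$, from the end of $P$ to some $A_s$ with $s\in S$, that drops nothing in $S\cup N[s]$. Since $Q$ meets only sets indexed by $N[u]$, the walk $P$ followed by $Q$ is as required.

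Suppose now that $N[S]=S$. Choose an edge $pq$ with $p\notin U$ and $q\in U$. Add $\{p\}$ to the family, add its index to the target, and apply induction. The resulting walk either proves the claim already, or ends at $p$ having dropped nothing in $S$. In the latter case, append $q$. This step drops nothing in $S$, since $p\notin U$. It causes no revisit, since every set containing $q$ has its index in $N[S]=S$. Take any $s$ with $q\in A_s$. As $S\cup N[s]=S$, the claim follows. ∎

Here are two cases not covered by the statement of Theorem 1.

- **Partly flag complexes.** Let $C$ be any normal complex, and let $W$ be a set of vertices that induces a flag subcomplex. Then any two facets are joined by a path that revisits no vertex of $W$. To see this, use only the sets $A_v$ with $v\in W$.
- **Non-simple polytopes.** Consider a $D$-polytope with $n$ facets in which any pairwise intersecting facets have a common vertex. Its graph has diameter at most $n-D$. To see this, let the $A_i$ be the vertex sets of the facets. Their nonempty intersections are vertex sets of faces, and so are connected. A non-revisiting walk starts on at least $D$ facets and enters a new facet at every step.
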